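\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\G{\mathcal{G}}
\def\S{\mathcal{S}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Partial geometries $pg(5,5,2)$]{Partial geometries $pg(5,5,2)$
with large automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a partial geometry $pg(5,5,2)$ is one of the two known
examples unless the order of its automorphism group divides $720$.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{partial geometry} $pg(s,t,\alpha)$ two points share at most
one line, each line has $s+1$ points, each point is on $t+1$ lines, and
a point off a line is collinear with exactly $\alpha$ of its points.
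A $pg(5,5,2)$ has $81$ points and $81$ lines, and its dual is again a
$pg(5,5,2)$. Its point graph is an $srg(81,30,9,12)$ with eigenvalues
$30$, $3$ and $-6$.

Two examples are known. The geometry $\G$ of van Lint and
Schrijver~\cite{vLS81} has $58\,320$ automorphisms~\cite{CvL82}. The
geometry $\G'$, found by Kr\v{c}adinac~\cite{VK21} and independently by
Crnkovi\'{c}, \v{S}vob and Tonchev~\cite{CST21}, has $972$. It came from
computer searches with selected groups, and Ihringer~\cite{FI20} found
no further example among many graphs obtained by switching. The
characterizations of $\G$ in~\cite{DW06,LML08} assume an abelian group
acting regularly on the points. These results leave open whether there
are other highly symmetric examples, even transitive ones.

In this paper we strengthen the existence theorem of~\cite{VK21} to a
classification.

\begin{theorem}\label{main}
For a $pg(5,5,2)$ $\S$, the following are equivalent:
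\begin{enumerate}
\item[(a)] $\S$ is isomorphic to $\G$ or $\G'$;
\item[(b)] some automorphism of order $3$ fixes a point and a line;
\item[(c)] $|\Aut(\S)|$ is divisible by $27$;
\item[(d)] $|\Aut(\S)|$ does not divide $720$.
\end{enumerate}
\end{theorem}

Thus $\G$ is the only point-transitive or line-transitive $pg(5,5,2)$,
and $\G'$ is the only other one with more than $720$ automorphisms. We
do not settle whether a third geometry with a small group exists.

In Section~\ref{sec2} we recover both geometries from a configuration of
$27$ points. Sections~\ref{sec3} and~\ref{sec4} treat groups of orders
$3$ and $27$, and Section~\ref{sec5} completes the proof. We use the
standard methods of orbit matrices and characters;
cf.~\cite{CB70,CST21,LML08}. No computer search is needed, although we
quote some computed properties of $\G'$ from~\cite{VK21}.

\section{Reconstruction of the two partial geometries}\label{sec2}

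Let $e_1,\ldots,e_4$ be a basis of $\F_3^4$, let $e_5=-\sum_{i=1}^4e_i$,
and put $N_k=\{x\mid x_3+x_4=k\}$. The lines of $\G$ are the translates
of $S=\{0,e_1,\ldots,e_5\}$. To get $\G'$, the lines $x+S$ with
$x\in N_1$ are replaced by $x+S'$, where
\[
S'=\{0,\,-e_1+e_3,\,-e_1+e_3-e_4,\,-e_2+e_4,\,-e_2-e_3+e_4,\,e_5\}.
\]
By~\cite{VK21}, the two geometries are self-dual and non-isomorphic, and
the point orbits of $\Aut(\G')$ are $N_0$ and $N_1\cup N_2$.

From now on $\S$ is any $pg(5,5,2)$. Collinear points are called
\emph{neighbours}, $J$ is an all-one matrix, and $\omega=e^{2\pi i/3}$.
The point-by-line incidence matrix $M$ of $\S$ satisfies
\begin{equation}\label{cubic}
MM^TM=9M+2J.
\end{equation}

A \emph{subgeometry} will mean nine points and nine lines of $\S$ forming
a $pg(2,2,2)$. Equivalently, it consists of three disjoint triples of
points, called \emph{fibres}, and nine lines meeting each fibre once.
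The lines form a Latin square. If each fibre is labelled by $\F_3$, they
therefore form a plane $f_0\pm f_1\pm f_2=\mathrm{const}$ of $\F_3^3$.
Since $\alpha=2$, two points of a subgeometry can only be joined by one
of its lines, and dually. If $d$ is the number of neighbours that one of
the other $72$ points has in the subgeometry, then $\sum d=72\cdot3$ and
$\sum d(d-1)=54(9-3)+18(12-6)=72\cdot6$. Hence always $d=3$.

A \emph{grid} is a set of $27$ points partitioned in two ways into three
subgeometries, called rows and columns, with the same nine fibres but
different lines. A row and a column cannot share two fibres, so row $i$
and column $j$ share exactly one fibre $F_{ij}$, $i,j\in\F_3$.

The translates of a non-collinear triple $D$ in $\F_3^2$ form a
$pg(2,2,2)$ whose fibres are the cosets of $\langle\sum D\rangle$.
Consequently:
\begin{itemize}
\item[($*$)] a regular point orbit of $\Z_3^3$ is a grid if the lines
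meeting it cut out the translates of two triples whose sums are non-zero
and proportional.
\end{itemize}
The four triples $S\cap N_k$, $S'\cap N_k$, $k=0,1$, have sums
$\pm(e_1+e_2)$. Hence $N_0,N_1,N_2$ are grids in both $\G$ and $\G'$.

\begin{proposition}\label{grid}
If $\S$ contains a grid $X$, then $\S\cong\G$ or $\S\cong\G'$.
\end{proposition}

\begin{proof}
The neighbours of a point of $X$ in another row form a fibre. So a row
line has only three points in $X$, and the same holds for column lines.
No other lines meet $X$. A point $y\notin X$ has nine neighbours in $X$
and thus lies on three such lines. It cannot be on a line of row $i$ and
on a line of column $j$: its neighbours in row $i$ are all on the first
line, so the two lines would meet again in $F_{ij}$. Hence there is a
set $Y$ of $27$ points lying on one line of each row, and a set $Y'$ of
$27$ points lying on one line of each column.

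Label each fibre by $\F_3$ so that the row lines are the triples with
sum zero, i.e.\ the affine functions of $j$. Identify $y\notin X$ with
the function on the \emph{cells} $(i,j)$ giving its unique neighbour in
$F_{ij}$. A function in $Y$ restricts to a line on every row and on no
column. For $Y'$ the roles are reversed.

Take a row line. A point of another row has one neighbour on it in $X$,
hence one in $Y$. So the three functions of $Y$ on this line differ at
all cells outside its row, and have equal slopes in every row. The three
functions on a line of row $1$ lie on the three lines of a parallel
class of row $0$. It follows that the slope in row $0$, and likewise in
any row, determines the other two slopes. Thus $Y$ splits into classes
$Y_c$, $c\in\F_3$, of nine functions $\pi_i(c)j+d_i$, where the $\pi_i$
are permutations. Each class forms a subgeometry with its nine row
lines, and its triples $(d_0,d_1,d_2)$ form a plane of $\F_3^3$. The set
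$Y'$ splits in the same way.

The restrictions of $Y_c$ to column $j$ form a translate of this plane,
disjoint from the plane of column lines. So all these planes are
parallel. After negating the labels in some rows, $Y_c$ is given by
$\sum d_i=\delta_c$, and the lines of column $j$ are the triples with
some fixed sum $\kappa_j$.

Consider one of the $27$ lines missing $X$. It meets each of the six
classes at most once, so it consists of functions $y_c\in Y_c$ and
$y'_c\in Y'_c$. At every cell these take each value twice. In each row
any two of the $y_c$ agree exactly once, and all three never agree.
Hence at every cell the $y_c$ have values $v,v+\sigma,v+\sigma$ and the
$y'_c$ have values $v,v-\sigma,v-\sigma$, with $\sigma=\pm1$. The sum
$\sum y_c=2\sigma$ does not depend on $j$, because the three slopes add
up to zero. Similarly $\sum y'_c$ does not depend on $i$. So $\sigma$ is
constant.

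The set $Z_c$ of cells with $y_c=v$ has one cell in each row, so $v$ has
row sums $\sigma$. Likewise $v$ has column sums $\kappa_j-\sigma$.
Therefore $\sum\kappa_j=0$, and subtracting $\kappa_j$ from the labels
in $F_{0j}$ makes all $\kappa_j=0$ without changing row sums. If $Z_c$
has $k$ cells in a column, the sum of $y_c$ there is $-\sigma(1+k)$.
This is non-zero, so $k\ne2$ and $Z_c$ is an affine line of $\F_3^2$.
The $Z_c$ are disjoint, hence parallel. By symmetry, our line consists
of the functions
\begin{equation}\label{ext}
v+\sigma(\lambda-a)^2,\qquad v-\sigma(\mu-b)^2\qquad(a,b\in\F_3)
\end{equation}
for non-zero linear forms $\lambda\ne\pm i$ and $\mu\ne\pm j$.

Moreover, the column sums $j\sum_i\pi_i(c)+\delta_c=-\sigma(1+k)$ depend
neither on $j$ nor on $c$. So all $\delta_c$ are equal and, after
renaming the classes, $\pi_i(c)=c+\beta i$. Thus $Y=Q+\A$, where $Q$ is
a quadratic form and $\A$ is the space of affine functions. Likewise
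$Y'=Q'+\A$. Every line~\eqref{ext} satisfies
$R:=Q-Q'=\sigma(\lambda^2+\mu^2)$.

A point $y\in Y$ has nine neighbours $y'\in Y'$. If $R$ had rank one,
then $\mu=\pm\lambda$, and $\sigma$ and $\pm\lambda$ would be the same
for all lines~\eqref{ext}. This leaves only six possibilities for
$y-y'$. So $R$ has rank two, and the nine neighbours are the functions
$y-R(\cdot-p)$, $p\in\F_3^2$. The three lines~\eqref{ext} through $y$
partition the cells $p$ into sets $\{\lambda=a\}$, so they have the same
$\pm\lambda$. Given $R$, either of $\pm\lambda$, $\pm\mu$ determines the
other and $\sigma$. The same argument applies at points of $Y'$. The
graph between $Y$ and $Y'$ is connected, since the functions
$R(\cdot-p)-R$ span $\A$. Hence $\sigma,\pm\lambda,\pm\mu$ are common to
all $27$ lines, and $v$ runs through $Q-\sigma\lambda^2+\A$.

Subtract $Q-\sigma\lambda^2$ from the labels and multiply by $\sigma$.
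Then $Y=\lambda^2+\A$ and $Y'=-\mu^2+\A$, and all incidences are
determined by
\[
\lambda\in\{j,i+j,i-j\},\quad \mu\in\{i,i+j,i-j\},\quad \lambda\ne\mu.
\]
We may replace $j$ by $-j$, or transpose the grid and negate the labels.
This reduces $(\lambda,\mu)$ to $(j,i)$, $(j,i+j)$ or $(i+j,i-j)$. So
there are at most three pairs $(\S,X)$ up to isomorphism. The pairs
$(\G,N_0)$, $(\G',N_0)$, $(\G',N_1)$ are non-isomorphic and therefore
exhaust them.
\end{proof}

\section{Automorphisms of order three}\label{sec3}

\begin{lemma}\label{rigid}
An automorphism fixing a point $x$, all lines through $x$, and a
neighbour of $x$ is the identity.
\end{lemma}

\begin{proof}
Collinearity matches the five other points of any two lines through $x$.
So each of these lines has the same number $m\ge1$ of fixed neighbours
of $x$, and fixed points are matched with fixed points. Let $\varphi$ be
$5-m$ on the fixed neighbours, $-m$ on the other neighbours, and $0$
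elsewhere. Then $\sum\varphi=0$ and
$\varphi^T(MM^T-6I)\varphi=4\|\varphi\|^2$. The second eigenvalue of the
point graph is $3$, so $m=5$. Every line contains at least two
neighbours of $x$ and is therefore fixed.
\end{proof}

Let $\Pi$ be a subgeometry. Outside $\Pi$ there are $27$ \emph{inner}
points, lying on a line of $\Pi$, and $45$ \emph{outer} points. Dually,
there are $27$ \emph{tangents} and $45$ \emph{external} lines. An inner
point has its three neighbours in $\Pi$ on one line, so it is on no
tangent. The incidence matrix $E$ of outer points and external lines has
row and column sums $3$.

\begin{lemma}\label{outer}
Let $K\le\Aut(\S)$ preserve $\Pi$, with the inner points of each line of
$\Pi$ lying in one orbit. Let $W$ be the space of $K$-invariant
functions on outer points with sum zero on every tangent. Then $EE^T$
preserves $W$, and its eigenvalues on $W$ belong to $\{0,9\}$.
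\end{lemma}

\begin{proof}
Extend $\varphi\in W$ by zero. Its total sum vanishes, as does its sum
over the neighbours of any point of $\Pi$. The function $M^T\varphi$ is
supported on external lines. The sum of $MM^T\varphi$ over the inner
points of a line $\ell$ of $\Pi$ is $\sum_y\varphi(y)(2-d_y)=0$, where
$d_y$ counts the neighbours of $y$ in $\ell\cap\Pi$. By invariance,
$MM^T\varphi$ vanishes on inner points and so equals $EE^T\varphi$. Now
use $M^TMM^T\varphi=9M^T\varphi$.
\end{proof}

\begin{proposition}\label{flag}
If an automorphism $z$ of order $3$ fixes a point and a line, then $\S$
contains a grid.
\end{proposition}

\begin{proof}
If a fixed point is off a fixed line, its two neighbours on that line
are fixed. So every fixed element belongs to a fixed flag and is
incident with three or six fixed elements. Lemma~\ref{rigid} and its
dual exclude six. Hence the fixed elements form a subgeometry $\Pi$.
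Apply Lemma~\ref{outer} with $K=\langle z\rangle$.

For $x\in\Pi$, let $u_x$ be the indicator of its $15$ outer neighbours.
The inner product of $u_x$ and $u_{x'}$ is $6$ for distinct points of a
fibre and $3$ for different fibres, so the $u_x$ are independent. The
space $W$ is their orthogonal complement among $z$-invariant functions.
Let $B$ be the incidence matrix of $\Pi$. Write $u_a=\sum a(x)u_x$, and
define $u'_b$ dually. If $\sum a=0$, the condition $\alpha=2$ gives
$E^Tu_a=-u'_{B^Ta}$, and dually $EE^Tu_a=u_{BB^Ta}$. Therefore, on
$z$-invariant functions, $EE^T$ has eigenvalue $3$ with multiplicity
six. The eigenvectors are the $u_a$ with $a$ summing to zero on each
fibre. All other eigenvalues are $0$ or $9$, and eigenvectors for $9$
with sum zero lie in $W$.

Consider a connected component $T$ of the $15\times15$ orbit matrix of
$E$, of size $n\times n$. Its indicator minus $n/15$ lies in $W$, so
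each $x\in\Pi$ is joined to $n/3$ of its point orbits. In particular
$3\mid n$. Let $r$ be the multiplicity of $3$ in $TT^T$. The entries of
$T$ have sum $3n$ and sum of squares $9+3r$, so $r-(n-3)$ is even and
non-negative. Since $\sum n=15$ and $\sum r=6$, there are three or five
components.

If there are five, each has $n=3$ and $r\in\{0,2\}$, and two have $r=0$.
If there are three, each has $r=n-3$ and entries $0,1$. Here $n=6$ is
impossible. It would give $TT^TT=3T+3J$, so each of the $18$ edges of the
bipartite graph of $T$ would be on exactly one quadrangle, whereas
$4\nmid18$. The sizes are therefore $3,3,9$.

In both cases two components have $n=3$, $r=0$, and hence $T=J$. They
are subgeometries $\Pi_1,\Pi_2$ whose fibres are $z$-orbits. The
eigenvectors for $3$ vanish on them, so each of their fibres is
completely joined to a fibre of $\Pi$, and this correspondence is a
bijection. The nine tangents through a fibre of $\Pi$ therefore meet the
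corresponding fibres of $\Pi_1$ and $\Pi_2$ once each. Thus
$\Pi\cup\Pi_1\cup\Pi_2$ is a grid.
\end{proof}

The next result covers all geometries having the same orbit matrix as a
translation of $\G$.

\begin{proposition}\label{lift}
Let an automorphism $z$ of order $3$ fix no point or line. Suppose its
point orbits and its line orbits are labelled by $\F_3^3$ so that a line
in orbit $x$ has its points in the orbits $x+s_1,\ldots,x+s_6$, where
$\sum s_k=0$. Then $\S\cong\G$ or $\S\cong\G'$.
\end{proposition}

\begin{proof}
By connectedness the $s_k$ affinely span $\F_3^3$. Their affine
relations form a two-dimensional space containing the all-one vector.
After renumbering, it also contains $(1,1,1,0,0,0)$, $(0,0,0,0,1,-1)$ or
$(1,1,-1,-1,0,0)$. We choose affine coordinates accordingly.

\emph{First case: the $s_k$ are $0,\pm e_1,e_3,e_3\pm e_2$.} The nine
point orbits with $x_3=0$ are the fibres of a grid, with rows and
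columns in the directions $e_1,e_2$. Proposition~\ref{grid} applies.

\emph{Second case: $s_5=s_6=0$ and $s_1,s_2,s_3$ is a basis.} For a
point $p$ in orbit $x$ and $i\le4$, let $pC_i$ be the point in orbit
$x+s_i$ on the line through $pz$ and $pz^{-1}$. The permutations $C_i$
commute with $z$. They act as monomial matrices on its
$\omega$-eigenspace, where~\eqref{cubic} becomes
$(C-I)(C^*-I)(C-I)=9(C-I)$ with $C=\sum C_i$. Comparing terms with the
same displacement in $\F_3^3$ gives $C_i^3=I$ and
\begin{align}
C_kC_l+C_lC_k&=C_iC_j^{-1}C_i+C_jC_i^{-1}C_j,\label{c1}\\
C_jC_l^{-1}+C_l^{-1}C_j&=C_iC_j^{-1}C_k+C_kC_j^{-1}C_i\label{c2}
\end{align}
for $\{i,j,k,l\}=\{1,2,3,4\}$. In each equation, the two permutations on
the left agree at a point if and only if those on the right do.

Define $f_{ij}(x)\in\F_3$ by $pC_iC_j=pC_jC_iz^{f_{ij}(x)}$ for $p$ in
orbit $x$. By~\eqref{c2}, $f_{jl}(u+s_j+s_l)=0$ if and only if the
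hexagon of orbits
\[
u-s_l+(s_j,\ s_i+s_j,\ s_i,\ s_i+s_k,\ s_k,\ s_j+s_k)
\]
lifts to closed walks. This condition is symmetric in $i,j,k$. So for
fixed $u$ the vanishing of $f_{jl}(u+s_j+s_l)$ does not depend on the
pair $\{j,l\}$. By~\eqref{c1}, $f_{kl}(x)=0$ if and only if
$(C_iC_j^{-1})^3$ fixes orbit $x$ pointwise, which is invariant under
$x\mapsto x+s_i-s_j$. These translations generate $\F_3^3$. Hence either
all $f_{ij}(x)$, $i\ne j$, vanish or none does.

From $C_i^3=I$ we get $f_{ij}(x)+f_{ij}(x+s_i)+f_{ij}(x-s_i)=0$. If no
value vanished, $f_{ij}$ would be constant on cosets of
$\langle s_i,s_j\rangle$. Then $(C_iC_j^{-1})^3=I$ and $f_{kl}=0$, a
contradiction. So the $C_i$ commute, and $C_1C_2C_3C_4=I$ by~\eqref{c1}.
With $z$ they generate a regular group $\Z_3^4$. The lines are the
translates of six affinely spanning elements with sum zero, so
$\S\cong\G$.

\emph{Third case: the $s_k$ are $\pm e_1,\pm e_2,\pm e_3$.} The quotient
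of the incidence graph is the cubic lattice graph $\Z^3$ modulo
$\Lambda=\{v\in3\Z^3\mid \sum v_i\text{ even}\}$. The covering is
described by voltages in $\F_3$ on directed edges. The voltage around an
oriented unit square, called its flux, is $\pm1$ because $\S$ has no two
points on two lines. By~\eqref{cubic}, the six paths of length three
between non-incident point and line orbits have each voltage twice.

Orient the faces of a unit cube outwards. Their fluxes sum to zero, so
they are all equal or there are three of each sign. The six shortest
paths between opposite corners are arranged cyclically, and consecutive
voltages differ by the fluxes, with opposite faces three steps apart.
With three of each sign, only the cyclic pattern ${+}{+}{+}{-}{-}{-}$
gives each voltage twice. Then opposite faces have opposite signs, so
the positive faces share a corner. For paths from that corner the signs
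alternate, a contradiction. Hence every cube has six equal outward
fluxes, and adjacent cubes have opposite ones. All fluxes are thus
determined, up to replacing $z$ by $z^{-1}$.

The three paths with displacement $(2,1,0)$ now have voltages
$g,g+\epsilon,g$, where $\epsilon=\pm1$ is known. Those with displacement
$(-1,-2,0)$ have the same end modulo $\Lambda$ and voltages
$g',g'\pm1,g'$. This forces $g'=g-\epsilon$. So the voltages of closed
walks with displacement $(3,3,0)$ are determined, and likewise after
signed permutations of coordinates. These vectors generate $\Lambda$, so
the covering is unique. Since $\G$ is such a covering, $\S\cong\G$.
\end{proof}

\section{Automorphism groups of order 27}\label{sec4}

\begin{proposition}\label{p27}
If $\S$ has an automorphism group $P$ of order $27$, then $\S\cong\G$ or
$\S\cong\G'$.
\end{proposition}

The proof occupies this section. Suppose $\S$ is a counterexample. So is
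its dual, and neither contains a grid. By Proposition~\ref{flag}, no
non-trivial element of $P$ fixes both a point and a line. In particular,
its fixed points are pairwise non-collinear. A stabilizer acts
semiregularly on six incident elements, so each orbit is \emph{long}, of
size $27$, or \emph{short}, of size $9$. Subgroups of order $9$ are
abelian and normal in $P$.

Let $\chi\ne1$ be a linear character of $P$. The functions with
$\varphi(gx)=\chi(g)^{-1}\varphi(x)$ have an orthonormal basis indexed by
the orbits with stabilizers in $\ker\chi$. Let $M_\chi$ be the matrix of
$M$ in these bases and $H=M_\chi^*M_\chi$. Then $M_\chi H=9M_\chi$
by~\eqref{cubic}, whence
\begin{equation}\label{norm}
\sum_{i,j}|(M_\chi)_{ij}|^2=9\,\mathrm{rank}\,M_\chi,\qquad
\sum_{l\ne j}|H_{jl}|^2=H_{jj}(9-H_{jj}).
\end{equation}
So a column has squared norm at most $9$, and in case of equality it is
orthogonal to the other columns. The same holds for rows.

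For long orbits with base point $x$ and base line $\ell$, the entry of
$M_\chi$ is $\chi(D)=\sum_{d\in D}\chi(d)$, where
$D=\{g\mid gx\in\ell\}$. The differences $d^{-1}d'\ne1$ of the sets $D$
belonging to one point orbit are all distinct. If the lines of a long
orbit meet a short orbit once, the entry is $\sqrt3$ times a value of
$\chi$. We often use that a sum of three cube roots of unity has squared
modulus $0$ or $9$ if their product is $1$, and $3$ otherwise.

\subsection{Orbit matrices}

\begin{lemma}\label{orbits}
One of the following holds.
\begin{enumerate}
\item[(A)] All orbits are long and the orbit matrix is $2J$.
\item[(B)] All orbits are long and the orbit matrix is $J+3I$.
\item[(C)] Points and lines each split into three $P$-invariant
\emph{blocks} of size $27$, with quotient matrix $3(J-I)$. No flag joins
two short orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let orbit $i$ have size $9m_i$, and let $n_{ij}$ count the flag orbits
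between point orbit $i$ and line orbit $j$. Then $\sum_jn_{ij}=2m_i$,
$\sum_in_{ij}=2m_j$, and~\eqref{cubic} gives
\begin{equation}\label{orb}
\sum_{i',j'}\frac{n_{ij'}n_{i'j'}n_{i'j}}{m_{i'}m_{j'}}
=n_{ij}+\frac23m_im_j.
\end{equation}

Suppose a flag joins short orbits $i$ and $j$. By connectedness
$n_{ij}=1$. Let $j'$ and $i'$ be the other orbits incident with them.
Equation~\eqref{orb} forces $m_{i'}=m_{j'}=3$ and $n_{i'j'}=0$. So all
paths of length three from $i$ to $j$ stay in these two orbits, which
form a subgeometry $\Pi$. Its inner points form one orbit, and so does
the set $\T$ of its tangents.

Lemma~\ref{outer} now applies to all $P$-invariant functions on outer
points with total sum zero. Hence each component of the orbit matrix of
$E$ has rank one. If a component has $9m$ points, then $m\le5$ and
$n_{kl}=m_km_l/m$ within it. So either $m=1$ and it is again a
subgeometry, or $m=3$ and it has a long orbit. Counting $\Pi$, we have
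three or six subgeometries, each met once by every line of $\T$.

Take one of them. The stabilizers of an incident point and line in it do
not commute, as otherwise three points would share three lines. So its
point stabilizers lie in a unique subgroup $\Omega=\ker\chi$ of order
$9$, which does not contain its line stabilizers. Its row of $M_\chi$ is
non-zero only in column $\T$. From $M_\chi H=9M_\chi$, this column has
squared norm $9$ and is orthogonal to the others.

Let $k\ge1$ of our subgeometries have point stabilizers in $\Omega$. The
component with $m=3$ contributes $9-3k$ to that squared norm. If there
is no such component, $k=3$. If it has three short point orbits,
orthogonality to its line orbit makes a sum of $3-k$ cube roots of unity
vanish, so $k=3$. If it has a long point orbit, $9-3k\ne6$. Then $k\ge2$
for each of the three subgeometries, and again $k=3$. The $\Omega$-orbits
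on these $k$ subgeometries consist of three non-collinear points and are
their fibres. The $\Omega$-orbits on $\T$ are now the columns of a grid,
a contradiction.

Next suppose all line orbits are long. The matrix with entries
$K_{jl}=\sum_i3n_{ij}n_{il}/m_i$ has even trace, eigenvalue $36$, and two
eigenvalues from $\{0,9\}$. So $K=12J$, which gives (A), or $K=9I+9J$.
In the second case, if all point orbits are long, the columns of
$(n_{ij})$ are permutations of $(4,1,1)$ or $(3,3,0)$ with mutual inner
products $9$. This gives (B) or (C). Otherwise at most two point orbits
are long, and $3\mid K_{jj}$ implies $m_i\mid n_{ij}$. Then
$K_{jj}=18=3\sum_in_{ij}$ forces $n_{ij}\in\{0,m_i\}$, which gives (C).

By duality it remains to consider short orbits on both sides. By
connectedness, each side then has three short and two long orbits.
Suppose a short point orbit is incident with only one line orbit.
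By~\eqref{orb}, applied to it and any short line orbit, that long line
orbit has exactly three flag orbits to long point orbits. Counting flags,
another short point orbit is incident only with the second long line
orbit. For $\psi=\pm1$ on the two long line orbits and $0$ elsewhere, we
get $\|M\psi\|^2\ge18\cdot36>9\|\psi\|^2$, contrary to~\eqref{cubic}.
So every short orbit is incident with both long orbits of the other
side. The orbit matrix between long orbits has rows $(a,3-a)$ and
$(3-a,a)$. The same $\psi$ gives $|2a-3|=3$, and (C) holds.
\end{proof}

In case (C) the six blocks form a hexagon. If $P$ is abelian and all
orbits are long, identify each block with $P$ so that $g$ in block $m-1$
is incident with $g+D_m$ in block $m$, $m\in\Z_6$. For $\chi\ne1$ and
$x_m=\chi(D_m)$, equation~\eqref{cubic} gives
\begin{gather}
x_m\bigl(|x_{m-1}|^2+|x_m|^2+|x_{m+1}|^2-9\bigr)=0,\label{h1}\\
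\text{$D_1+D_2+D_3$ and $-(D_4+D_5+D_6)$ together cover $P$ twice.}
\label{h2}
\end{gather}

\subsection{The cyclic group}
Let $P=\Z_{27}$. All orbits are long, since otherwise the subgroup of
order $3$ would fix $27$ non-collinear points, or dually, although
$27\cdot6>81$. Let $\Delta$ be the multiset of differences of all the
sets $D$. Its multiplicities are at most $3$. By~\eqref{norm},
$18+\chi(\Delta)\in\{0,9,18,27\}$ for $\chi\ne1$. These values are
rational, so the elements of order $27$, $9$, $3$ have constant
multiplicities $a,b,c$. Characters of order $27$ and $9$ give $c=0$ and
$b\in\{0,3\}$. For $\chi$ of order $3$ we have
$\sum_D|\chi(D)|^2=18-9a+6b$.

A triple in $\Z_9$ with distinct residues modulo $3$ is an arithmetic
progression and thus has a repeated difference. Since $c=0$, no $D$ has
three elements congruent modulo $3$. In cases (B) and (C) the last sum
is therefore at most $18$. As $18a+6b=36$, we get $(a,b)=(2,0)$ and the
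sum is zero. So we are in case (C), and each $D_m$ has distinct residues
modulo $3$.

For $\chi$ of order $9$, each $x_m$ is now a ninth root of unity times
one of the numbers $1+2\cos(2\pi k/9)$, $k=1,2,4$. These have distinct
non-zero moduli, and $|x_m|=|x_{m+3}|$ by~\eqref{h1}. Hence
$x_1\cdots x_6$ is a positive multiple of a ninth root of unity.
But~\eqref{h2} makes it negative.

In case (A), $18a+6b=18$ and $18-9a+6b\le27$ give $(a,b)=(1,0)$. The
point orbits induce circulant graphs with connection sets
$\{\pm2^k\mid k\in K\}$, for three triples $K$ partitioning $\Z_9$.
Their non-principal eigenvalues are at most $3$. For $k=0,1,2,3,5,7$ the
numbers $2\cos(2^{k+1}\pi/27)$ are, to three decimals,
\[
1.946,\quad 1.787,\quad 1.194,\quad -0.574,\quad 0.792,\quad -0.116.
\]
Of the ten translation classes of triples, this excludes $012$, $013$,
$015$, $017$, $025$, $027$ and $125$. Characters of order $9$ exclude
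$016$ and $036$, since $4\cos(2\pi/9)+2\cos(4\pi/9)>3$. Only $026$
remains. Its disjoint translates differ by $\pm1$, so three of them
cannot partition $\Z_9$.

Hence $P$ is not cyclic. Fix a central subgroup $Z=\langle z\rangle$ of
order $3$ with $\bar P=P/Z\cong\Z_3^2$, and write $\bar P$ additively.

\subsection{Cases (A) and (B)}
We show that Proposition~\ref{lift} applies to $z$. Here $\chi$ runs
through the non-trivial characters of $\bar P$.

In case (A), write the images in $\bar P$ of the nine pairs $D$ as
$c_{ij}\pm d_{ij}$. The entry of $M_\chi$ is $2\chi(c_{ij})$ if
$\chi(d_{ij})=1$, and $-\chi(c_{ij})$ otherwise. Call entries of the
first kind large. By~\eqref{norm} there are $0$, $3$ or $6$ of them, at
most two in any row or column. If there are three, no row has two, since
such a row is not orthogonal modulo $2$ to a row with none. The same
holds for columns. So large entries are always equally distributed among
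the rows and among the columns.

We claim that the matrix $(\chi(c_{ij}))$ has rank one. With no large
entries this follows from~\eqref{norm}. With six, orthogonality of two
rows is a relation $2u=u'+u''$ between numbers of modulus one, which
forces $u=u'=u''$. With three, $H$ has rank two and diagonal $6$, so
$H=9I-ww^*$ with $|w_j|^2=3$. Each row of $M_\chi w=0$ is again such a
relation. The claim follows in both cases.

We can therefore choose the base elements so that all $c_{ij}=0$. Each
of the four subgroups of order $3$ in $\bar P$ contains equally many
$d_{ij}$ from every row and column. Summing over the subgroups shows the
same for $\{0\}$, and hence for every class $\{\pm d\}$. So the array
splits into three permutation patterns, and after renumbering
$d_{ij}=\pm d_{i-j}$. Proposition~\ref{lift} applies with the six
vectors $(\pm d_k,k)\in\bar P\times\Z_3$.

In case (B), choose the base elements so that five of the six
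off-diagonal singletons have image $0$ in $\bar P$. Let $h$ be the image
of the sixth. Let $D_1,D_2,D_3$ be the images of the diagonal sets, as
multisets, and $x_i=\chi(D_i)$. Since $|x_i|^2\le7$, either
$x_i=\omega^a$, or $x_i=-2\omega^a$, or $|x_i|^2=7$. By~\eqref{norm} the
three squared moduli are equal or are $7,4,1$. The latter is impossible,
since $|x_i|^2=7$ makes row $i$ orthogonal to row $j$, giving
$|x_j|\ge\sqrt7-1$.

If the common modulus is $1$ or $2$, the rank one argument above gives
$\chi(h)=1$ and $x_1=x_2=x_3\in\{1,-2\}$. Then also $\chi(\sum D_1)=1$.
The multiset $D_1$ is not contained in an affine line, so Parseval's
identity gives $\sum_{\chi\ne1}|x_1|^2\le9\cdot6-16<6\cdot7$. Hence two
independent characters give modulus $1$ or $2$, and $h=\sum D_1=0$. For
the remaining characters, orthogonality of rows reads
$x_i+\bar x_j+1=0$ for all $i\ne j$, so again $x_1=x_2=x_3$. Thus
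$D_1=D_2=D_3$. Proposition~\ref{lift} applies with the vectors $(d,0)$,
$d\in D_1$, and $(0,\pm1)$.

\subsection{Case (C)}
Let $\chi$ have order $3$. The \emph{weight} of an edge of the hexagon
is the sum of squared moduli of the corresponding entries of $M_\chi$.
It is a multiple of $3$.

Suppose a point block $X$ consists of three short orbits. The two
adjacent line blocks, say $1$ and $2$, are long, and their lines meet
each of these orbits once. Let $k$ of the three orbits have stabilizers
in $\ker\chi$. If $k=3$, the orbits of $\ker\chi$ make $X$ a grid. If
$k=2$, then $|H_{12}|^2\in\{9,36\}$, so $H_{11}<9$ and hence $H_{11}=6$.
Column $1$ is then supported on $X$, and~\eqref{norm} gives
$|H_{12}|^2=18$, a contradiction.

Thus $k\le1$ for all $\chi$. So $P$ is non-abelian, and the stabilizers
are non-central and lie in three of the four subgroups of order $9$. The
non-central subgroups of order $3$ within one of these are conjugate,
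and no point stabilizer is a line stabilizer. Hence short orbits cannot
occur on both sides. By duality, we assume from now on that all line
blocks are long.

Now $H$ is a $3\times3$ matrix over $3\Z[\omega]$, and all weights are
$0$, $3$ or $9$. Since $2$ is not a norm from $\Z[\omega]$,
\eqref{norm} leaves two possibilities. Either $H$ is diagonal with
entries $0,9$, and no weight is $3$. Or all off-diagonal entries are
non-zero, and all six weights are $3$. In the second case call $\chi$
\emph{active}. Then $H=9I-ww^*$ with $|w_j|^2=3$, so
\begin{equation}\label{sign}
H_{12}H_{23}H_{31}=-27.
\end{equation}

If $P=\Z_3^3$, the six triples have non-zero sums, because their
differences are distinct. These sums are annihilated by the same
characters, so ($*$) gives a grid. For the other groups, every character
of order $3$ is trivial on $Z$. If none is active, all orbits are long
and the image of each triple in $\bar P$ has sum zero. A triple cannot
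be a coset of $Z$, so its image is an affine line. The $Z$-orbits then
make each point block a grid.

Hence there is an active character, and exactly one subgroup $\Omega$ of
order $9$ is the kernel of inactive ones. For each triple $D$ between
long blocks, the sum of its image generates $\Omega/Z$. So $D$ is of one
of two kinds. It is \emph{transversal} if it meets every coset of
$\Omega$; then its differences lie one in each $Z$-coset outside
$\Omega$. Otherwise it is \emph{flat}, i.e.\ a translate of
$\{z,z^{-1},g\}$ with $g\in\Omega\setminus Z$. Two flat triples are
never consecutive in the hexagon, since each has weight $9$ for an
inactive character.

\emph{Suppose $P=\Z_9\times\Z_3$.} If $\chi(z)\ne1$ and $D$ is
transversal, then $\chi(D)\ne0$. Otherwise the differences of $D$, which
generate $P$, would all have order $3$. The mean of $|\chi(D)|^2$ over
these characters is $3$ for transversal and $2$ for flat triples. By
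\eqref{h1}, all $D_m$ are therefore transversal, and the multiset of
differences of $D_1,D_2,D_3$ is $Z$-invariant. So these three triples
have disjoint difference sets.

The image of each $D_m$ in $\bar P$ is a translate of $T$ or $-T$, for
one non-collinear triple $T$. The multiplicities in $T+T+T$ are $0$
modulo $3$, and those in $T+T-T$ are $2$ modulo $3$. By~\eqref{h2}, the
images of $D_1,D_2,D_3$ are translates of each other. Up to translations
and the sign of $z$, it follows that
\[
D_1=\{d_k\},\qquad D_2=\{d_k+kz\},\qquad D_3=\{d_k-kz\}\qquad(k\in\F_3).
\]
The index triples $(k,k+1,k+2)$ represent $d_0+d_1+d_2-z$ three times,
contrary to~\eqref{h2}.

\emph{Suppose $P$ is non-abelian.} Let $A,B$ be the incidence matrices
of a long point block with its two adjacent line blocks. Let $A'$ be the
other matrix at the line block of $A$. By~\eqref{cubic},
\begin{equation}\label{block}
(AA^T)^2+BB^TAA^T+AA'^TA'A^T=9AA^T+6J.
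\end{equation}
So $BB^TAA^T$ is symmetric, i.e.\ $AA^T$ and $BB^T$ commute.

If there are $f$ flat triples, the trace of $M^TM$ on the
$\omega$-eigenspace of $z$ is $162-9f$, and its rank there is $18-f$.
All irreducible constituents of this space have degree $3$, so
$f\in\{0,3\}$. Suppose $f=3$. Then all blocks are long, and we may take
$A$ transversal and $B,A'$ flat. Let $B$ correspond to $\{z,z^{-1},g\}$.
On an irreducible constituent $\rho$ of the right regular representation
with $\rho(z)=\omega I$, we have $BB^T=(\rho(g)-I)^*(\rho(g)-I)$.

The eigenvalues of $\rho(g)$ are $\eta,\eta\omega,\eta\omega^2$ with
$\eta^9=1$. So one of its unit eigenvectors $v$ belongs to a simple
eigenvalue $\theta<1$ of $BB^T$. Then $v$ is also an eigenvector of
$AA^T$. Its eigenvalue is $3$, because elements outside $\Omega$ map $v$
to orthogonal vectors. Since $A'$ has norm at most $2$ on the
$\omega$-eigenspace, \eqref{block} gives $27\le9+3\theta+12$, which is
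false. Hence $f=0$.

Let $D,D'$ be the triples at a long point block. Order
$D=\{d_0,d_1,d_2\}$ by cosets of $\Omega$ and put
$u_k=d_{k-1}^{-1}d_k$, with $d_3=d_0$. Then $u_1u_2u_3=1$ and no two
$u_k$ commute. The differences of $D'$ are $(u_kz^{c_k})^{\pm1}$ for some
$c_k\in\F_3$. Comparing the terms of $AA^TBB^T=BB^TAA^T$ in the coset
$u_1u_2Z$ gives, in the group ring,
\[
u_1u_2z^{c_2}+u_2u_1z^{c_1}=u_1u_2z^{c_1}+u_2u_1z^{c_2}.
\]
So $c_1=c_2$, and likewise $c_2=c_3$. The elements $u_kz^{c_k}$
therefore have product $1$ in the cyclic order $1,2,3$ and not in the
opposite order. Hence the images of $D$ and $D'$ in $\bar P$ are
translates of each other.

For active $\chi$, the off-diagonal entry of $H$ arising from this block
is thus $3$ times a cube root of unity. The same is true for a block of
short orbits, since only one of them contributes. This
contradicts~\eqref{sign} and proves Proposition~\ref{p27}.\qed

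\section{The order of the full automorphism group}\label{sec5}

For a prime $p\ne3$, a Sylow $p$-subgroup of $\Aut(\S)$ fixes a point
$x$. By Lemma~\ref{rigid}, its kernel on the six lines through $x$ acts
semiregularly on five points. So the part of $|\Aut(\S)|$ prime to $3$
divides $2^4\cdot5^2$.

\begin{lemma}\label{five}
There is no automorphism group of order $25$.
\end{lemma}

\begin{proof}
Such a group $P$ fixes a flag $(x,\ell)$. By Lemma~\ref{rigid} and its
dual, its kernels on the lines through $x$ and on the points of $\ell$
are distinct subgroups of order $5$. So $P\cong\Z_5^2$. An element
fixing a point off $\ell$ fixes its two neighbours on $\ell$, hence all
points of $\ell$, and is trivial by the dual of Lemma~\ref{rigid}. Thus
the points off $\ell$ form regular orbits $O_0,O_1,O_2$, corresponding
to the orbits on pairs of points of $\ell$. Let $O_0$ consist of
neighbours of $x$, and define line orbits $O'_0,O'_1,O'_2$ dually.

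A line of $O'_0$ has two points in each of $O_1,O_2$, and dually. So the
orbit matrix between $O_1,O_2$ and $O'_1,O'_2$ has rows $(a,4-a)$ and
$(4-a,a)$. The difference of the indicators of $O_1$ and $O_2$ is an
eigenvector of $MM^T$ for $(2a-4)^2\in\{0,9\}$, whence $a=2$. Therefore
$O_1$ induces a Cayley graph of $P$ with connection set
$\{\pm d_1,\pm d_2,\pm d_3\}$.

Of the three determinants $\det(d_i,d_j)\in\F_5$, one vanishes or two
agree up to sign. After renumbering, some character $\chi\ne1$ has
$\chi(d_1)=1$ and $\chi(d_2),\chi(d_3)\in\{1,e^{\pm2\pi i/5}\}$. Its
eigenvalue is at least $2+4\cos(2\pi/5)>3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{five}, the part of $|\Aut(\S)|$ prime to $3$ divides $80$,
so (c) and (d) are equivalent. Proposition~\ref{p27} gives
(c)$\Rightarrow$(a), and Propositions~\ref{flag} and~\ref{grid} give
(b)$\Rightarrow$(a). Conversely, both $\G$ and $\G'$ admit the $27$
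translations by $N_0$. In both, the stabilizer of a point of $N_0$ has a
subgroup of order $9$, which cannot act semiregularly on six lines.
Hence (a) implies (b) and (c).
\end{proof}

\end{document}
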